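# Purely absolutely continuous positive spectrum for infinitely many point interactions in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malamud and Schmüdgen proved that if $C_2=\sum_{x\ne y\in X}|x-y|^{-2}$ is finite, then every point interaction Hamiltonian with centers $X\subset\mathbb R^3$ is purely absolutely continuous above the energy $C_2$. We remove this threshold without adding any hypothesis. We reach the same conclusion for sets of sublinear growth that omit a double cone, and for arbitrarily dense sets in a pointed cone. For coplanar sets we determine the exact threshold.

## 1. Results

Let $X\subset\mathbb R^3$ be locally finite. Let $H_0=-\Delta$ with domain $W=W^{2,2}(\mathbb R^3)$, and let $H_X$ be its restriction to $\{f\in W: f|_X=0\}$. A *realization* is any self-adjoint extension $H$ of $H_X$ in $L^2(\mathbb R^3)$, local or not.

For $E\ge0$, we say that $X$ has property **AC$(E)$** if, for every realization $H$, the spectral parts of $H$ and $H_0$ in $(E,\infty)$ are unitarily equivalent. In particular, no realization then has eigenvalues or singular continuous spectrum in $(E,\infty)$.

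### Previous results

Finite sets have AC$(0)$ [1, 5]. For infinite sets, the strongest results I know that cover all realizations are those of Malamud and Schmüdgen [6].

* If
$$C_2(X):=\sum_{x,y\in X,\ x\neq y}|x-y|^{-2}<\infty,\tag{1}$$
then AC$(C_2(X))$ holds. This is their main result, Theorem 5.13(i).
* Under a Schur-type compactness condition on the matrix $(|x-y|^{-1})_{x\ne y}$, AC$(C_1^2)$ holds, where $C_1=\sup_x\sum_{y\ne x}|x-y|^{-1}$. This is Theorem 5.14(i).
* Parts (ii) of both theorems give AC$(0)$ under an additional assumption: $X$ lies in a plane, and its projection to a coordinate axis is a separated sequence of upper uniform density zero.

In later work, Golinskii, Malamud and Oridoroga [4] studied the invertibility of Schoenberg matrices, and Adamyan [2] developed scattering theory for realizations with trace-class resolvent difference. The Rellich-type theorem of Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir [3] excludes positive eigenvalues when $X$ lies in a pointed cone. It does not concern singular continuous spectrum.

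### New results

**Theorem 1.** *If (1) holds, then $X$ has AC$(0)$. Moreover, $\{e^{iky\cdot\omega}\}_{y\in X}$ is a Riesz sequence in $L^2(S^2)$ for every $k>0$.*

Thus both the threshold and the geometric assumptions of [6, Theorem 5.13] are unnecessary. By Schoenberg's representation, (1) also makes every nonconstant radial positive definite function on $\mathbb R^3$ strongly $X$-positive definite in the sense of [6].

The next three theorems require neither summability nor separation. Put
$$N(R)=\#\{y\in X:|y|\le R\},\qquad D(X)=\limsup_{R\to\infty}N(R)/R .$$
We say that $X$ *omits a double cone of angle* $\theta\in(0,\pi/2]$ if, for some line through the origin, only finitely many points of $X$ make an angle less than $\theta$ with that line.

**Theorem 2.** *There is a constant $C_\theta$ such that every $X$ that omits a double cone of angle $\theta$ and has $D(X)<\infty$ has AC$(C_\theta^2D(X)^2)$. In particular, such a set has AC$(0)$ if $N(R)=o(R)$.*

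This contains parts (ii) of both theorems of [6].

**Theorem 3.** *Suppose there are a unit vector $\nu$ and $\varepsilon>0$ such that $y\cdot\nu\ge\varepsilon|y|$ for all but finitely many $y\in X$. Then $X$ has AC$(0)$.*

For example, Theorem 3 applies to $X=\mathbb N^3$ with arbitrary coupling constants.

Write $x=(x',x_3)$. For $X\subset\{x_3=0\}$, let $\rho(X)\in[0,\infty]$ be the supremum of all $r>0$ for which some nonzero $\mu=\sum_{y\in X}a_y\delta_y\in W^{-2,2}(\mathbb R^3)$ satisfies $\hat\mu=0$ on $\{|\xi'|<r\}$. Put $\rho(X)=0$ if there is no such $r$.

**Theorem 4.** *Let $X\subset\{x_3=0\}$. Every $\lambda\in(0,\rho(X)^2)$ is an eigenvalue of some realization. If $\rho(X)<\infty$, then $X$ has AC$(\rho(X)^2)$.*

Section 7 shows that the order of the threshold in Theorem 2 and the class of convex cones in Theorem 3 are optimal. I do not claim that the exponent in (1) is optimal. The threshold of [6, Theorem 5.14(i)] is improved only for sets covered by the theorems above.

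The link between absolute continuity and Gram matrices of exponentials comes from [5, 6]. The main new step in Theorem 1 is a dimension count, in the spirit of Siegel's counting arguments for algebraic dependence. It forces the support of any linear relation among the exponentials onto an algebraic surface.

## 2. An identity for singular states

Let $(f,g)=\int fg$ be the bilinear pairing, extended to $W^{-2,2}\times W$. Let $\sigma$ be normalized surface measure on $S^2$. A *cutoff* is a bounded smooth function with bounded derivatives. For each $y\in X$ fix $\beta_y\in C_c^\infty$ with $\beta_y(y)=1$ and $\beta_y=0$ on $X\setminus\{y\}$.

Fix a realization $H$. For $\psi\in\operatorname{dom}H$ define
$$q\psi=-\Delta\psi-H\psi\in W^{-2,2},\qquad q_y(\psi)=(q\psi,\beta_y).$$
The map $q$ is bounded in the graph norm. Since $H\subset H_X^*$, the distribution $q\psi$ annihilates $\operatorname{dom}H_X$. Hence $(q\psi,w)=\sum_y q_y(\psi)w(y)$ for compactly supported $w\in W$. By truncation,
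$$(q\psi,w)=0\quad\text{if }w\in W\text{ vanishes at every }y\text{ with }q_y(\psi)\ne0.\tag{2}$$

**Lemma 5.** *Let $\psi\in\operatorname{dom}H$ lie in the singular subspace of $H$, and let $\phi\in W$. Put $\psi_t=e^{-itH}\psi$ and $\phi_t=e^{itH_0}\phi$. If $t\mapsto(q\psi_t,\phi_t)$ is integrable, then*
$$(\psi,\phi)=i\int_{-\infty}^0(q\psi_t,\phi_t)\,dt=-i\int_0^\infty(q\psi_t,\phi_t)\,dt .$$
*In particular, the integral over $\mathbb R$ is zero.*

*Proof.* The function $b(t)=(\psi_t,\phi_t)=(e^{itH_0}e^{-itH}\psi,\phi)$ has derivative $i(q\psi_t,\phi_t)$. So the limits $b(\pm\infty)$ exist, and we must show that they vanish.

Let $U$ be a weak limit point of $T^{-1}\int_0^Te^{itH_0}e^{-itH}dt$ as $T\to+\infty$. Then $b(+\infty)=(U\psi,\phi)$, and $e^{isH_0}U=Ue^{isH}$ for all $s$. Thus $U$ intertwines the spectral projections. Choose a Lebesgue null set $S$ with $\psi=1_S(H)\psi$. Then $U\psi=1_S(H_0)U\psi=0$. The same argument applies at $-\infty$. ∎

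### The setup for excluding singular spectrum

Suppose that $H$ has a nonzero singular part in $(E,\infty)$. Choose a nonzero vector $\psi$ in the singular subspace, a compact interval $J\subset(E,\infty)$, and $h\in C_c^\infty(\mathbb R)$ supported in $J$, such that $h(H)\psi=\psi$. Put
$$Y=\{y\in X:\ q_y(\psi_t)\neq0\text{ for some }t\}.$$
Lemma 5 shows that $Y\ne\emptyset$. Replacing $\psi$ by $\psi_t$ does not change $Y$. So, for any chosen $y_0\in Y$, we may assume
$$q_{y_0}(\psi)\ne0.\tag{3}$$
Each of the four proofs will contradict (3).

A *Herglotz family* is a family of functions
$$v_\lambda(x)=\int_{S^2}g_\lambda(\omega)e^{i\sqrt\lambda\,x\cdot\omega}\,d\sigma(\omega),\qquad\lambda\in J,$$
where each $g_\lambda\in L^2(S^2)$ and $g\in L^2(J\times S^2)$. Let $\mathcal C=C^2(J;W)$.

**Lemma 6.** *In this setup there is a bounded linear functional $\Lambda$ on $\mathcal C$ with the following properties.*

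*(a) If $w$ is independent of $\lambda$, then $\Lambda(w)=(q\psi,w)$.*

*(b) If some Herglotz family satisfies $v_\lambda|_Y=w_\lambda|_Y$ for all $\lambda\in J$, then $\Lambda(w)=0$.*

*Proof.* Set
$$\check w_t=\frac1{2\pi}\int h(\lambda)e^{it\lambda}w_\lambda\,d\lambda,\qquad \Lambda(w)=\int_{\mathbb R}(q\psi_t,\check w_t)\,dt .$$
Two integrations by parts give $\|\check w_t\|_W\le C(1+t^2)^{-1}\|w\|_{\mathcal C}$. Since $q\psi_t$ is bounded in $W^{-2,2}$, the functional $\Lambda$ is bounded. Fourier inversion and $h(H)\psi=\psi$ give (a).

For (b), put $\phi=(2\pi)^{-1}\int h(\lambda)v_\lambda\,d\lambda$. Polar coordinates show that $\hat\phi$ is a compactly supported $L^2$ function, so $\phi\in W$. The function
$$\phi_t=(2\pi)^{-1}\int h(\lambda)e^{it\lambda}v_\lambda\,d\lambda$$
agrees with $\check w_t$ on $Y$. By (2), $(q\psi_t,\phi_t)=(q\psi_t,\check w_t)$. Now apply Lemma 5. ∎

### Multiplicity

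We say that $H$ *contains* $H_0$ if its restriction to some reducing subspace is unitarily equivalent to $H_0$. In that case the absolutely continuous part of $H$ has infinite multiplicity almost everywhere on $(0,\infty)$. The unitary equivalence in AC$(E)$ then follows from the absence of a singular part in $(E,\infty)$.

**Lemma 7.** *If $X$ omits a double cone, every realization contains $H_0$.*

*Proof.* We use Cook's method. Take a cutoff $\chi$ equal to $1$ on $X$ and supported within distance $1$ of $X$. There is a nonempty open cone $\Gamma$ whose intersection with $\operatorname{supp}\chi$ is bounded.

Let $\hat\phi\in C_c^\infty(\Gamma)$. By nonstationary phase, $e^{-itH_0}\phi$ and its derivatives are $O((t+|x|)^{-p})$ on $\operatorname{supp}\chi$ as $t\to+\infty$, for every $p$. Also $(1-\chi)e^{-itH_0}\phi\in\operatorname{dom}H_X$. Therefore $e^{itH}(1-\chi)e^{-itH_0}\phi$ has an integrable derivative on $(0,\infty)$.

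The limit as $t\to+\infty$ extends to an isometry on $\{\phi:\hat\phi\in L^2(\Gamma)\}$ that intertwines $H_0$ with $H$. On this subspace $H_0$ has Lebesgue spectrum $[0,\infty)$ of infinite multiplicity. ∎

Lemma 7 applies under the hypotheses of Theorems 2, 3 and 4.

## 3. Interpolation and proof of Theorem 2

**Lemma 8.** *There is a constant $C_\theta$ with the following property. Let $X$ omit a double cone of angle $\theta$, let $y_0\in X$, and let $J\subset(C_\theta^2D(X)^2,\infty)$ be a compact interval. Put $X^R=\{y\in X:|y-y_0|>R\}$.*

*For all large $R$ there is a Herglotz family $v^R$, smooth in $(\lambda,x)$, that equals $1$ at $y_0$ and vanishes at the other points of $X\setminus X^R$. Moreover, for $j,|\alpha|\le2$,*
$$\sup_{\lambda\in J}\ \sup_{\operatorname{dist}(x,X^R)\le1}|x|^2\,|\partial_\lambda^j\partial_x^\alpha v_\lambda^R(x)|\longrightarrow0\qquad(R\to\infty).\tag{4}$$

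*Proof.* **Coordinates and constants.** Translate $y_0$ to the origin. Tilt the axis of the cone slightly so that it contains no other point of $X$, and take it as the $x_3$-axis. With $\gamma=\frac12\sin(\theta/2)$, all but finitely many $y\in X$ satisfy $|y'|\ge2\gamma|y|$.

For small $\xi\in\mathbb C^2$ put
$$\omega(\xi)=\Big(\xi_1,\xi_2,\sqrt{1-\xi_1^2-\xi_2^2}\Big),\qquad m(\xi)=\mathbf e_1-\omega_1\omega+i\,\omega\times\mathbf e_1 .$$
With the bilinear dot product, $m\cdot m=m\cdot\omega=0$. Also $m(0)=(1,i,0)$. Fix $\delta\in(0,\gamma/8]$, depending only on $\gamma$, so that $|m-m(0)|\le\gamma$ on the bidisc $|\xi_1|,|\xi_2|\le\delta$. Set
$$B=2+4/\gamma,\qquad C_\theta=24B/(\gamma\delta).$$

Write $k=\sqrt\lambda$, and choose $d>D(X)$ with $C_\theta d\le k$ for all $\lambda\in J$. Split $X\setminus\{0\}$ into a finite set $X_0$ and a set $X_1$ such that
$$|y'|\ge2\gamma|y|\quad(y\in X_1),\qquad N_1(r):=\#\{y\in X_1:|y|\le r\}\le d\,r\quad(r>0).$$
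On the bidisc we have $|m|\le2$, and $|m\cdot y|\ge\gamma|y|$ for $y\in X_1$.

**Construction.** Let $n=\lceil2dR\rceil$, so that $n\le3dR$ for large $R$. Define
$$g_n(\xi)=(1-\xi_1^2/\delta^2)^n(1-\xi_2^2/\delta^2)^n,$$
$$P(\xi,z)=\prod_{y\in X_0}(m\cdot y-z)\prod_{y\in X_1,\ |y|\le R}\Big(1-\frac z{m\cdot y}\Big),$$
$$V_k(x)=\int_{[-\delta,\delta]^2}g_n(\xi)\,P(\xi,m\cdot x)\,e^{ikx\cdot\omega(\xi)}\,d\xi .$$
Then $V_k(y)=0$ for $y\in X$ with $0<|y|\le R$. The value $V_k(0)$ does not depend on $k$, and
$$V_k(0)\Big/\int_{[-\delta,\delta]^2} g_n\ \longrightarrow\ \prod_{y\in X_0}(y_1+iy_2)\ne0 .$$
Hence $|V_k(0)|\ge c/n$ for large $R$. Put $v^R_\lambda=V_k/V_k(0)$.

**This is a Herglotz family.** For real $\xi$ and small complex $s$, the vector $\omega+sm$ lies on the complex unit sphere. It therefore equals $\omega(\xi+sm')$, where $m'=(m_1(\xi),m_2(\xi))$. Differentiating $p$ times at $s=0$ gives
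$$(ik\,m\cdot x)^pe^{ikx\cdot\omega}=\sum_{|\alpha|=p}\frac{p!}{\alpha!}(m')^\alpha\,\partial_\xi^\alpha e^{ikx\cdot\omega}.$$
For large $R$ we have $\deg_zP\le\#X_0+dR<n$. We can thus integrate by parts without boundary terms. This expresses $V_k$ as a Herglotz family whose density is bounded for each fixed $R$.

**The estimate.** For large $R$, the points $x$ in (4) satisfy $|x|\ge R/2\geq 2$ and $|x'|\ge\gamma|x|$. Put $A=eB|x|/R\ge e$.

If $u\in\mathbb C^3$ and $|u-x|\le2$, each factor in the second product of $P(\xi,m\cdot u)$ has modulus at most $B|x|/|y|$. Also
$$\sum_{y\in X_1,\,|y|\le R}\log\frac R{|y|}=\int_0^R\frac{N_1(t)}t\,dt\le d\,R .$$
So, throughout the bidisc,
$$|P(\xi,m\cdot u)|\le C|x|^{\#X_0}A^{n/2},\tag{5}$$
with $C$ independent of $R$. Cauchy's estimates give the same bound for the $x$-derivatives of $P(\xi,m\cdot x)$ of order at most two.

One of $|x_1|,|x_2|$ is at least $\gamma|x|/2$. Suppose it is $|x_1|$; the other case is identical. Keep $\xi_2$ real and move the $\xi_1$-contour to the semicircle $|\xi_1|=\delta$, $x_1\operatorname{Im}\xi_1\ge0$. On it write $|\operatorname{Im}\xi_1|=\delta s$, so that $|1-\xi_1^2/\delta^2|=2s$. Since $|\partial_{\xi_1}\omega_3|\le2\delta$,
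$$\operatorname{Im}(x\cdot\omega)\ge(\gamma/2-2\delta)|x|\delta s\ge\gamma\delta|x|s/4 .$$
Therefore
$$|g_ne^{ikx\cdot\omega}|\le\sup_{s\ge0}(2s)^ne^{-k\gamma\delta|x|s/4}=\Big(\frac{8n}{ek\gamma\delta|x|}\Big)^n\le A^{-n}.$$

The derivatives in (4) that fall on the exponential cost at most $C|x|^2$. Using (5) and $|x|\le RA$, we bound the quantity in (4), for large $R$, by
$$Cn|x|^{\#X_0+4}A^{-n/2}\le C'nR^{\#X_0+4}e^{-n/2}.$$
This tends to zero. ∎

*Proof of Theorem 2.* Use the setup of Section 2 with $E=C_\theta^2D(X)^2$. Choose cutoffs $\chi_R$ equal to $1$ on $X^R$ and supported within distance $1$ of $X^R$, with bounds independent of $R$. By (4) and dominated convergence, $\chi_Rv^R$ belongs to $\mathcal C$ and tends to zero there.

The family $\beta_{y_0}+\chi_Rv^R$ agrees with $v^R$ on $X$. Lemma 6 gives
$$q_{y_0}(\psi)=-\Lambda(\chi_Rv^R)\longrightarrow0,$$
contradicting (3). Lemma 7 completes the proof. ∎

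## 4. Proof of Theorem 1

Assume (1). Then $\sum_{y\in X}(1+|y|)^{-2}<\infty$, and
$$\epsilon(r)^2:=\sum_{x\ne y,\ |x|,|y|>r}|x-y|^{-2}\longrightarrow0\qquad(r\to\infty).$$
For $R>r$, the number $M=N(R)-N(r)$ satisfies $M(M-1)\le4R^2\epsilon(r)^2$. Hence $D(X)=0$.

Define $T_kc=\sum_yc_ye^{iky\cdot\omega}$. The Gram matrix of these exponentials is
$$G_k=\Big(\frac{\sin k|x-y|}{k|x-y|}\Big)_{x,y\in X},$$
with diagonal entries $1$. By (1), $G_k-I$ is Hilbert–Schmidt and is continuous in $k>0$ in that norm. Thus $T_k:\ell^2(X)\to L^2(S^2)$ is bounded, and $G_k=T_k^*T_k$ is invertible as soon as $T_k$ is injective.

Steps 1–3 prove injectivity. By scaling we take $k=1$. Write $e_x(\omega)=e^{ix\cdot\omega}$, and suppose that
$$\sum_{y\in X}c_ye_y=0,\qquad c\in\ell^2(X).\tag{6}$$

### Step 1. The coefficients decay faster than every power

Choose $\eta\in C_c^\infty(-\frac12,\frac12)$ with $\int\eta(\omega_3)\,d\sigma=1$. For $y\ne0$ put
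$$u_y(x)=\int\eta(\omega\cdot y/|y|)\,e^{i(x-y)\cdot\omega}\,d\sigma(\omega).$$
Then $u_y(y)=1$, and stationary phase gives $|u_y(x)|\le C|x-y|^{-1}$.

If $|x|\le|y|/4$, the critical points $\pm(x-y)/|x-y|$ have angular distance at least $\pi/6$ from the support of the amplitude. In that case $|u_y(x)|\le K_p|y|^{-p}$ for every $p$. By rotation invariance, the constants are independent of $y$.

Equation (6) gives $\sum_xc_xu_y(x)=0$. Hence, for $y\in X$ with $|y|>R\ge1$,
$$|c_y|\le C\sum_{x\ne y,\ |x|>R/4}\frac{|c_x|}{|x-y|}+K_p|y|^{-p}N(|y|)^{1/2}\|c\|_2 .$$
Let $a(R)=(\sum_{|y|>R}|c_y|^2)^{1/2}$. Take $\ell^2$ norms, using $N(r)=O(r)$ and $\sum(1+|y|)^{-2}<\infty$. Since $p$ is arbitrary, we obtain
$$a(R)\le C\epsilon(R/4)\,a(R/4)+K_p'R^{-p}\qquad\text{for every }p.$$
For large $R$, the function $b(R)=R^pa(R)$ therefore satisfies $b(R)\le\frac12b(R/4)+K_p'$. So $b$ is bounded. It follows that $\sum|c_y|(1+|y|)^p<\infty$ for every $p$, and (6) converges in $C^\infty(S^2)$.

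### Step 2. There are few relations with polynomial coefficients

Let $\mathcal P_L\subset L^2(S^2)$ be the space of restrictions of polynomials of degree at most $L$. It has dimension $(L+1)^2$. Let $\Pi_L$ be the orthogonal projection onto it. We claim that
$$S_L:\ell^2(X;\mathcal P_L)\to L^2(S^2),\qquad S_L(f_y)=\sum_yf_ye_y,$$
is bounded and that
$$\dim\ker S_L=o(L^4).\tag{7}$$

The plane wave expansion gives $\|\Pi_Me_x\|^2=\sum_{l\le M}(2l+1)j_l(|x|)^2$, where $j_l$ is the spherical Bessel function. For $u(r)=rj_l(r)$, the quantity
$$u'(r)^2+\big(1-l(l+1)r^{-2}\big)u(r)^2$$
has derivative $2l(l+1)r^{-3}u^2\ge0$ and tends to $1$ at infinity. So $j_l(r)^2\le2r^{-2}$ when $r^2\ge2l(l+1)$. Together with $\|e_x\|=1$, this gives
$$\|\Pi_Me_x\|^2\le\min\{1,\ 2(M+1)^2|x|^{-2}\}.\tag{8}$$

Regard functions as multiplication operators. Products of two elements of $\mathcal P_L$ lie in $\mathcal P_{2L}$, so $\Pi_Le_x\Pi_L=\Pi_L(\Pi_{2L}e_x)\Pi_L$. The kernel of $\Pi_L$ equals $(L+1)^2$ on the diagonal, so $\|f\Pi_L\|_{HS}=(L+1)\|f\|_2$. By (8),
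$$\|\Pi_Le_x\Pi_L\|_{HS}^2\le(L+1)^2\min\{1,\ 2(2L+1)^2|x|^{-2}\}.$$

The Gram operator of $S_L$ is $I+B_L$, where $B_L$ has zero diagonal blocks and off-diagonal blocks $\Pi_Le_{y-x}\Pi_L$. By (1), $B_L$ is Hilbert–Schmidt, so $S_L$ is bounded. Since $B_L=-I$ on $\ker S_L$,
$$\frac{\dim\ker S_L}{L^4}\le\frac{\|B_L\|_{HS}^2}{L^4}\le72\sum_{x\ne y}\min\{L^{-2},|x-y|^{-2}\}.$$
The last sum tends to zero by dominated convergence. This proves (7).

### Step 3. The support of $c$ lies on an algebraic surface, and $c=0$

Let $\Omega_j=(\mathbf e_j\times\omega)\cdot\nabla_\omega$, $j=1,2$. These rotation fields preserve each $\mathcal P_L$. Consider the differential operators
$$Q=\sum_{0\le a,b\le L}f_{ab}(\omega)\,\Omega_1^a\Omega_2^b,\qquad f_{ab}\in\mathcal P_L .$$
The two fields are linearly independent wherever $\omega_3\ne0$. Taking principal symbols shows that $Q=0$ only if all $f_{ab}$ vanish. These operators therefore form a space of dimension $(L+1)^4$.

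The identity
$$\Omega_j(fe_x)=\big(\Omega_jf+i\,x\cdot(\mathbf e_j\times\omega)f\big)e_x$$
shows that $Qe_x=p_Q(x,\cdot)\,e_x$, where $p_Q$ is a polynomial in $x$ with coefficients in $\mathcal P_{3L}$. By Step 1 we may apply $Q$ to (6) term by term. This gives a linear map
$$Q\longmapsto\big(c_y\,p_Q(y,\cdot)\big)_{y\in X}\in\ker S_{3L}.$$
By (7), this map is not injective when $L$ is large. So some $Q\ne0$ satisfies $p_Q(y,\cdot)=0$ for all $y$ in $Z=\{y:c_y\ne0\}$.

The function $p_Q$ is not identically zero. Otherwise, differentiating $Qe_x=0$ at $x=0$ would show that $Q$ annihilates all polynomials, which forces $Q=0$. Fixing a suitable $\omega$, we obtain a nonzero polynomial $p(x)=p_Q(x,\omega)$ that vanishes on $Z$.

The leading homogeneous part of $p$ is nonzero at some real unit vector. So the zeros of $p$ in a narrow double cone around that vector form a bounded set. Thus $Z$ omits a double cone, and $D(Z)=0$.

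Suppose $y_0\in Z$. Apply Lemma 8 to $Z$, with an interval $J$ containing $1$. Integrating (6) against the density of $v_1^R$ gives
$$c_{y_0}=-\sum_{y\in Z,\ |y-y_0|>R}c_y\,v_1^R(y).$$
The right side tends to zero by (4), because $c\in\ell^1$. This contradicts $y_0\in Z$. Hence $c=0$, and the Riesz sequence assertion follows.

### Step 4. The spectral conclusion

Use the setup of Section 2 with $E=0$. The function
$$g_\lambda=\overline{T_kG_k^{-1}\delta_{y_0}},\qquad k=\sqrt\lambda,$$
depends continuously on $\lambda$ in $L^2(S^2)$. Its Herglotz family equals $1$ at $y_0$ and $0$ on $X\setminus\{y_0\}$. Lemma 6 gives $q_{y_0}(\psi)=\Lambda(\beta_{y_0})=0$, contradicting (3). So $H$ has no singular part in $(0,\infty)$.

It remains to show that $H$ contains $H_0$. Put
$$\mathcal N_k=\Big\{g\in L^2(S^2):\int g\,e^{iky\cdot\omega}d\sigma=0\text{ for all }y\in X\Big\}.$$
Adding finitely many points to $X$ preserves (1), and hence the Riesz property. Therefore $\dim\mathcal N_k=\infty$ for every $k>0$.

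The space $\mathcal N=\{f\in L^2:\hat f(k\,\cdot)\in\mathcal N_k\text{ for a.e. }k\}$ reduces $H_0$, and $H_0|_{\mathcal N}$ is unitarily equivalent to $H_0$. By Fourier inversion, every $f\in\mathcal N\cap W$ vanishes on $X$. Thus the operator $H_0|_{\mathcal N}$, which is self-adjoint in $\mathcal N$, is a restriction of $H$. So $\mathcal N$ reduces $H$, and $H$ contains $H_0$. ∎

## 5. Proof of Theorem 3

As in [3], we use analytic continuation in the frequency. Use the setup of Section 2 with $E=0$.

Perturb $\nu$, decreasing $\varepsilon$, so that $y\mapsto y\cdot\nu$ is injective on $X$. This function has a unique minimizer on $Y$, which we take as $y_0$ in (3). Translate and rotate so that $y_0=0$ and $\nu=\mathbf e_1$. For some $\gamma,r_0>0$, every $y\in Y\setminus\{0\}$ then satisfies $y_1\ge2\gamma|y|$ and $|y|\ge2r_0$. Choose a cutoff $\chi$ equal to $1$ on $Y\setminus\{0\}$ and supported in
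$$K=\{x:x_1\ge\gamma|x|,\ |x|\ge r_0\}.$$

Put $\zeta(\vartheta,\varphi)=(\cos\varphi\sin\vartheta,\ \sin\varphi,\ \cos\varphi\cos\vartheta)$. Fix $\delta\in(0,\frac12)$ so small that
$$\ell:=\cos\varphi\,(x_1\cos\vartheta-x_3\sin\vartheta)\ge\gamma|x|/4$$
whenever $x\in K$ and $|\vartheta|,|\varphi|\le2\delta$. Direct calculation gives
$$\operatorname{Im}\,x\cdot\zeta(\vartheta+is,\varphi)=\ell\sinh s,\qquad \operatorname{Re}\,\partial_\vartheta\big(x\cdot\zeta(\vartheta+is,\varphi)\big)=\ell\cosh s.\tag{9}$$

Take $g\in C_c^\infty((-\delta,\delta)^2)$ with integral $1$. For $z$ in the half-strip $\Sigma=\{|\operatorname{Re}z|<\delta,\ \operatorname{Im}z\ge0\}$ define
$$v^z_\lambda(x)=\iint g(\vartheta,\varphi)\,e^{i\sqrt\lambda\,x\cdot\zeta(\vartheta+z,\varphi)}\,d\vartheta\,d\varphi .$$
For $x\in K$, (9) shows that the exponential has modulus at most $1$, and that the $\vartheta$-derivative of its phase has modulus at least $c|x|$. Repeated integration by parts in $\vartheta$ shows that $v^z_\lambda$ and all its derivatives in $(\lambda,x)$ decay faster than every power of $|x|$ on $K$. The bounds are uniform for $\lambda\in J$ and $z$ in compact subsets of $\Sigma$.

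Since the integrand is entire in $z$, the map $z\mapsto\chi v^z\in\mathcal C$ is continuous on $\Sigma$ and holomorphic in its interior. The same holds for
$$F(z)=\Lambda(\beta_0+\chi v^z).$$

For real $z$, the family $v^z$ is a Herglotz family with $v^z(0)=1$. It agrees with $\beta_0+\chi v^z$ on $Y$, so $F(z)=0$ by Lemma 6. Schwarz reflection and the identity theorem give $F\equiv0$.

On the other hand, (9) gives
$$\|\chi v^{is}\|_{\mathcal C}\le Ce^{4s}\big\|(1+|x|)^2e^{-c|x|\sinh s}\big\|_{L^2(|x|\ge r_0)}\longrightarrow0\qquad(s\to\infty).$$
Hence $q_0(\psi)=\Lambda(\beta_0)=\lim_{s\to\infty}F(is)=0$, contradicting (3). Lemma 7 completes the proof. ∎

## 6. Proof of Theorem 4

**Above the threshold.** Use the setup of Section 2 with $E=\rho(X)^2$. Choose $r>\rho(X)$ with $r^2<\min J$. For $\alpha\in C_c^\infty(\{|\xi'|<r\})$, the functions
$$v_\lambda(x)=\int\alpha(\xi')\exp\Big(ix'\cdot\xi'+ix_3\sqrt{\lambda-|\xi'|^2}\Big)\,d\xi'$$
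form a Herglotz family. Their restriction to $\{x_3=0\}$ is the Schwartz function $a(x')=\int\alpha(\xi')e^{ix'\cdot\xi'}d\xi'$, which does not depend on $\lambda$.

Take $b\in C_c^\infty(\mathbb R)$ with $b(0)=1$. Lemma 6 gives $(q\psi,a\otimes b)=0$. The distribution $q\psi=\sum q_y(\psi)\delta_y$ has the form $\mu'\otimes\delta(x_3)$, and $\alpha$ is arbitrary. So its Fourier transform vanishes on $\{|\xi'|<r\}$. Since $r>\rho(X)$, we get $q\psi=0$, contradicting (3). Lemma 7 now gives AC$(\rho(X)^2)$.

**Below the threshold.** Let $0<\lambda<\rho(X)^2$. Choose $\mu$ as in the definition of $\rho(X)$, with $r^2>\lambda$. The cylinder $\{|\xi'|<r\}$ is symmetric, so after taking a real or imaginary part we may assume that $\mu$ is real.

On the support of $\hat\mu$ we have $|\xi|^2-\lambda\ge c(1+|\xi|^2)$. Hence $\hat u=\hat\mu/(|\xi|^2-\lambda)$ defines a nonzero real $u\in L^2$ with $(-\Delta-\lambda)u=\mu$. Since $\mu$ annihilates $\operatorname{dom}H_X$, we have $H_X^*u=\lambda u$.

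The restriction of $H_X^*$ to $\operatorname{dom}H_X+\mathbb Cu$ is symmetric and commutes with complex conjugation. By von Neumann's theorem it has a self-adjoint extension. This extension is a realization with eigenvalue $\lambda$. ∎

## 7. Sharpness

Let $X=a\mathbb Z\times\{0\}\times\{0\}$ with $a>0$. The Fourier transforms in the definition of $\rho(X)$ are the locally square integrable $2\pi/a$-periodic functions of $\xi_1$. Thus $\rho(X)=\pi/a$, while $D(X)=2/a$. By Theorem 4, every energy in $(0,(\pi D(X)/2)^2)$ is an eigenvalue of some realization. This has two consequences.

* The threshold in Theorem 2 has the optimal order $D(X)^2$. The condition $N(R)=o(R)$ for AC$(0)$ cannot be replaced by $D(X)\le\varepsilon$ for any $\varepsilon>0$.
* A closed convex cone has the property that all its locally finite subsets satisfy AC$(0)$ if and only if it contains no line. Sufficiency is Theorem 3, and the example gives necessity.

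Finally, let $X$ be any separated subset of a line. Mitkovski and Poltoratski [7] proved that the supremum of the lengths of spectral gaps of nonzero finite complex measures on $X$ is $2\pi D_*(X)$, where $D_*$ is the interior Beurling–Malliavin density.

For separated $X$, the condition $\sum a_y\delta_y\in W^{-2,2}$ means $(a_y)\in\ell^2$. Multiplication by a suitable Schwartz function with small Fourier support turns such a distribution into a nonzero finite measure, and shrinks the gap by an arbitrarily small amount. Hence $\rho(X)=\pi D_*(X)$. By Theorem 4,
$$X\text{ has AC}(E)\iff E\ge\pi^2D_*(X)^2 .$$

## References

1. S. Albeverio, F. Gesztesy, R. Høegh-Krohn, H. Holden, *Solvable Models in Quantum Mechanics*, Springer, 1988.
2. V. Adamyan, *Scattering matrices for perturbations of Laplace operator by infinite sums of zero-range potentials*, arXiv:2504.09594.
3. A.-S. Bonnet-Ben Dhia, S. Fliss, C. Hazard, A. Tonnoir, *A Rellich type theorem for the Helmholtz equation in a conical domain*, C. R. Math. 354 (2016), 27–32.
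4. L. Golinskii, M. Malamud, L. Oridoroga, *Schoenberg matrices of radial positive definite functions and Riesz sequences in $L^2(\mathbb R^n)$*, arXiv:1403.2234.
5. N. Goloshchapova, M. Malamud, V. Zastavnyi, *Radial positive definite functions and spectral theory of the Schrödinger operators with point interactions*, arXiv:1701.06436.
6. M. M. Malamud, K. Schmüdgen, *Spectral theory of Schrödinger operators with infinitely many point interactions and radial positive definite functions*, arXiv:1208.1203.
7. M. Mitkovski, A. Poltoratski, *Pólya sequences, Toeplitz kernels and gap theorems*, arXiv:0903.4499.
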